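\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\newcommand{\Mat}{\operatorname{M}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\calD}{\mathcal{D}}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Not}[Def]{Notation}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Non-singularity preservers on large spaces of matrices: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
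Let $V$ be a subspace of codimension at most $n-2$ in $\Mat_n(\K)$, where $\K$ is any field.
De Seguins Pazzis proved that an injective linear map $V\to\Mat_n(\K)$ which preserves non-singularity
in both directions has the form $M\mapsto PMQ$ or $M\mapsto PM^TQ$, except possibly when $V$ is a
hyperplane of $\Mat_3(\F_2)$. We give a short, self-contained proof that uses no classification of large
spaces of singular matrices. Over a finite field, a character sum shows that the map preserves the rank,
and reduction modulo a maximal ideal carries this over to every field. An induction on $n$ then produces
$P$ and $Q$. The corresponding results on weak preservers follow.
\end{abstract}

\noindent\emph{AMS Classification:} 15A86; 15A03; 11T24

\vskip 2mm
\noindent\emph{Keywords:} linear preservers, rank, codimension, additive characters.

\section{Introduction}

\subsection{Notation and results}

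Throughout, $\K$ is a field, $\Mat_n(\K)$ is the space of $n\times n$ matrices over $\K$, and $\GL_n(\K)$ is
the group of non-singular ones. Vectors of $\K^n$ are columns, and $x^\bot:=\{v\in\K^n : v^Tx=0\}$.
Orthogonality in $\Mat_n(\K)$ refers to the form $\langle C,M\rangle:=\tr(C^TM)$, for which
$\langle vu^T,M\rangle=v^TMu$. The maps $M\mapsto PMQ$ and $M\mapsto PM^TQ$, with $P,Q\in\GL_n(\K)$, are
the \textbf{Frobenius automorphisms} of $\Mat_n(\K)$. They form a group.

\begin{Def}
A linear subspace of $\Mat_n(\K)$ is \textbf{large} if its codimension is at most $n-2$ and it is not a
hyperplane of $\Mat_3(\F_2)$.
\end{Def}

Dieudonn\'e \cite{Dieudonne} showed that a linear bijection of $\Mat_n(\K)$ preserving non-singularity is a
Frobenius automorphism. De Seguins Pazzis extended this to maps that are defined only on a large subspace.

\begin{theo}[{\cite[Theorem 1]{dSP}}]\label{main}
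Let $V$ be a large subspace of $\Mat_n(\K)$ and let $f:V\to\Mat_n(\K)$ be an injective linear map. If
$f^{-1}(\GL_n(\K))=V\cap\GL_n(\K)$, then $f$ is the restriction of a Frobenius automorphism.
\end{theo}

Examples in \cite[Sections 1.1 and 5.2]{dSP} show that neither condition in the definition of a large
subspace can be dropped. Our purpose is to give a simpler proof of Theorem \ref{main}. We prove it in the
following symmetric form, which is better suited to induction.

\begin{theo}\label{pair}
Let $E$ be a finite-dimensional $\K$-vector space, and let $\alpha,\beta:E\to\Mat_n(\K)$ be linear maps
whose images are large. Assume that
$$\forall e\in E,\quad \alpha(e)\in\GL_n(\K)\iff\beta(e)\in\GL_n(\K).$$
Then $\beta=\Phi\circ\alpha$ for some Frobenius automorphism $\Phi$.
\end{theo}

Theorem \ref{main} is the case where $E=V$, $\alpha$ is the inclusion and $\beta=f$. We also recover the two
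theorems of \cite{dSP} on weak preservers, stated here as one.

\begin{theo}[{\cite[Theorems 2 and 3]{dSP}}]\label{weak}
Let $V$ be a large subspace of $\Mat_n(\K)$ and let $f:V\to\Mat_n(\K)$ be an injective linear map that
sends non-singular matrices to non-singular matrices. If $\K$ is infinite or $f(V)=V$, then $f$ is the
restriction of a Frobenius automorphism.
\end{theo}

\subsection{Method of proof and plan of the article}

The proof in \cite{dSP}, which is the only one we know of, follows large spaces of singular matrices through $f$.
It relies on the classification theorem of Atkinson and Lloyd \cite{AL}, extended to all fields in
\cite{dSPclass}, on the representation lemma of \cite{dSPclass}, and on the fundamental theorem of projective
geometry. It also needs a long separate analysis in codimension $n-2$. None of these is used here.

After a preliminary lemma (Section \ref{compsec}), our proof has two steps.
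\begin{itemize}
\item In Section \ref{ranksec} we show that $\alpha(e)$ and $\beta(e)$ have the same rank. Over a finite
field, the Fourier transform of $\GL_n(\K)$ is much bigger at matrices of rank $1$ than at matrices of higher
rank, so much so that they can still be detected after restriction to a large subspace. Infinite fields
reduce to finite ones.
\item In Section \ref{extsec} we delete a row and a column, apply the induction hypothesis, and glue the
resulting maps together. The codimension is needed here too, since rank preservers on arbitrary subspaces
need not extend \cite{BG,GS}.
\end{itemize}
Section \ref{weaksec} contains the deduction of Theorem \ref{weak}.

Several ingredients are borrowed. Comparing two sums of characters term by term is the idea of Ward and
Wood's proof of the MacWilliams extension theorem \cite{WW}. The character sum in Lemma \ref{gauss} is known
\cite{Delsarte,LiHu}. Lemma \ref{poly} and its application to weak preservers come from
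\cite[Section 4]{dSP}, which builds on \cite{Botta}, and our proof of irreducibility follows the one given there.
The passage through matrices of rank $1$ is classical for full matrix spaces \cite{MM}, and the reduction to
finite fields is a standard device \cite{Serre}. We prove all the lemmas we use. Beyond linear algebra and the
basic properties of characters and polynomial rings, we quote one fact: a field that is finitely generated as a
ring is finite \cite[Chapter 7, Exercise 6]{AM}.

\section{Deleting a row and a column}\label{compsec}

In this section, $n\geq2$ and $V$ is a subspace of $\Mat_n(\K)$ of any codimension $c$.

\begin{Not}
Put $U:=V^\bot$, so that $\dim U=c$. For a non-zero $y\in\K^n$, put
$$L_y:=V\cap\{xy^T : x\in\K^n\}\qquad\text{and}\qquad U_y:=\{C\in U : Cy=0\}.$$
For each matrix $R=xy^T$ of rank $1$, fix bases of $x^\bot$ and $y^\bot$. Given $M\in\Mat_n(\K)$, we write
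$M_R\in\Mat_{n-1}(\K)$ for the matrix, in these bases, of the bilinear form $(v,u)\mapsto v^TMu$ on
$x^\bot\times y^\bot$.
\end{Not}

A matrix $xy^T$ belongs to $V$ exactly when $x$ is orthogonal to $\{Cy : C\in U\}$, a space of dimension
$c-\dim U_y$. Hence
\begin{equation}\label{dimL}
\dim L_y=n-c+\dim U_y.
\end{equation}

\begin{lemma}\label{comp}
Let $R=xy^T$ have rank $1$.
\begin{enumerate}[(a)]
\item There is a scalar $\kappa\neq0$ such that $\det(M+tR)=\det M+\kappa\,t\det M_R$ for all $M$ and $t$.
In particular, $M_R$ is non-singular if and only if $M+\K R$ contains both a singular and a non-singular matrix.
\item The space $\{M_R : M\in V\}$ has codimension at most $\dim U_y$ in $\Mat_{n-1}(\K)$.
\item Every vector $w$ outside a suitable hyperplane of $\K^n$ satisfies $\dim U_w\leq\max(c-1,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $P,Q\in\GL_n(\K)$ whose last $n-1$ columns are the chosen bases of $x^\bot$ and $y^\bot$,
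respectively. The only non-zero entry of $P^TRQ$ is in position $(1,1)$, and $M_R$ is the lower right block of
$P^TMQ$. Now expand $\det(P^T(M+tR)Q)$ along its first column.

(b) The linear forms on $\Mat_{n-1}(\K)$ are the maps $M_R\mapsto\langle C,M\rangle$, where $C$ ranges over
the span of the matrices $vu^T$ with $v\in x^\bot$ and $u\in y^\bot$. All these matrices $C$ satisfy $Cy=0$.
So if such a form vanishes on $\{M_R : M\in V\}$, then $C\in U_y$.

(c) If $c>0$, take a hyperplane containing the kernel of a non-zero matrix of $U$. If $c=0$, any hyperplane will do.
\end{proof}

\section{Preservation of the rank}\label{ranksec}

This section proves the following result, first for finite fields and then for infinite ones.

\begin{prop}\label{rank}
Under the hypotheses of Theorem \ref{pair}, $\rk\alpha(e)=\rk\beta(e)$ for all $e\in E$.
\end{prop}

\subsection{The case of a finite field}

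Let $\K=\F_q$, and fix a non-trivial character $\chi$ of $(\K,+)$. For $0\leq r\leq n$, put
$$g_r:=(-1)^r\prod_{i=1}^{n-r}(q^i-1).$$

\begin{lemma}\label{gauss}
If $C\in\Mat_n(\K)$ has rank $r$, then
$\sum_{M\in\GL_n(\K)}\chi(\langle C,M\rangle)=q^{n(n-1)/2}\,g_r$.
\end{lemma}

\begin{proof}
The sum depends only on $n$ and $r$; call it $\gamma_{n,r}$, with $\gamma_{0,0}=1$. For $r=0$ the formula gives
the order of $\GL_n(\K)$. For $r\geq1$, we may assume that $\langle C,M\rangle=m_{1,1}+\dots+m_{r,r}$. Fix the
last $n-1$ columns of $M$, which span a hyperplane $H$. The sum of $\chi(m_{1,1})$ over the first columns
outside $H$ is $-q^{n-1}$ if $H=\{0\}\times\K^{n-1}$, and is $0$ otherwise. Thus
$\gamma_{n,r}=-q^{n-1}\gamma_{n-1,r-1}$, and the formula follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank} for $\K=\F_q$]
For a linear form $\ell$ on $E$, let $a_r(\ell)$ be the number of matrices $C$ of rank $r$ such that
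$\langle C,\alpha(e)\rangle=\ell(e)$ for all $e$. Define $b_r(\ell)$ likewise from $\beta$. By Lemma
\ref{gauss} and Fourier inversion, the indicator function of $\GL_n(\K)$ is a non-zero constant multiple of
$M\mapsto\sum_C g_{\rk C}\,\chi(\langle C,M\rangle)$. The hypothesis therefore reads
$$\forall e\in E,\quad\sum_{\ell}\sum_{r=0}^n\bigl(a_r(\ell)-b_r(\ell)\bigr)\,g_r\,\chi(\ell(e))=0.$$
The characters $\chi\circ\ell$ are distinct, hence linearly independent, so the inner sum
$\sum_r(a_r(\ell)-b_r(\ell))g_r$ vanishes for each $\ell$. Fix $\ell$ and drop it from the notation. Since
$a_0=b_0$ and $g_1=-(q^{n-1}-1)g_2$, we get
\begin{equation}\label{key}
(q^{n-1}-1)(a_1-b_1)=\sum_{r=2}^n(a_r-b_r)\,\frac{g_r}{g_2}\,.
\end{equation}

We claim that $a_1=b_1$. By symmetry, it suffices to rule out $a_1>b_1$, so assume this inequality. Put
$s:=q^{n-2}$, except that $s:=1$ if $(n,q)=(3,2)$. The matrices counted by the $a_r$ form a coset of
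$(\im\alpha)^\bot$ or the empty set, so $\sum_r a_r\leq s$. Likewise $\sum_r b_r\leq s$. As $a_1\geq1$ and
$|g_r|\leq g_2$ for $r\geq2$, the $a_r$ contribute at most $s-1$ to the right side of \eqref{key}. The
contribution of $b_2$ is at most $0$. For $n=2$ this gives $q-1\leq0$, which is false. For $n\geq3$, we have
$|g_r|\leq g_2/(q^{n-2}-1)$ whenever $r\geq3$, so the remaining $b_r$ contribute at most
$s/(q^{n-2}-1)\leq2$. Hence
$$q^{n-1}-s\leq2.$$
But the left side equals $3$ if $(n,q)=(3,2)$, and equals $q^{n-2}(q-1)\geq4$ otherwise. This proves the claim.

Now put $\sigma(M):=\sum_{\rk C=1}\chi(\langle C,M\rangle)$. For all $e\in E$,
$$\sigma(\alpha(e))=\sum_\ell a_1(\ell)\chi(\ell(e))=\sum_\ell b_1(\ell)\chi(\ell(e))=\sigma(\beta(e)).$$
Finally, $\sigma(M)$ determines $\rk M$. Indeed, summing first over $v$, and then grouping the terms according
to the value of $vu^T$, we find
$$q^n\,\#\Ker M=\sum_{u,v\in\K^n}\chi(v^TMu)=2q^n-1+(q-1)\,\sigma(M).\qedhere$$
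\end{proof}

\begin{Rem}
For $(n,q)=(3,2)$ one has $g_1+g_2=2g_3$. So a coset made of one matrix of rank $1$ and one of rank $2$ has
the same weight as a coset made of two matrices of rank $3$. This is why the argument does not apply to
hyperplanes of $\Mat_3(\F_2)$.
\end{Rem}

\subsection{The case of an infinite field}

Here $\K$ is infinite, and we identify polynomial functions on $E$ with polynomials.

\begin{lemma}\label{poly}
Let $\alpha:E\to\Mat_n(\K)$ be linear, with image of codimension $c\leq n-1$, and put $\Delta:=\det\circ\,\alpha$.
\begin{enumerate}[(a)]
\item The polynomial $\Delta$ is non-zero.
\item If $c\leq\max(n-2,0)$, then $\Delta$ is irreducible.
\item If $c\leq n-2$, then every homogeneous polynomial $\pi$ of degree $n$ that vanishes at the zeros of
$\Delta$ is a scalar multiple of $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being clear. Let $n\geq2$ and $V:=\im\alpha$. By Lemma \ref{comp}(c)
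and \eqref{dimL}, there is a vector $y$ with $\dim U_y\leq\max(c-1,0)$ and a non-zero matrix
$R=\alpha(e_0)$ in $L_y$. Then
\begin{equation}\label{affine}
\Delta(e+te_0)=\Delta(e)+t\,\delta(e),\qquad\text{where }\delta(e):=\kappa\det\bigl(\alpha(e)_R\bigr).
\end{equation}
By Lemma \ref{comp}(b), the induction hypothesis applies to $e\mapsto\alpha(e)_R$. So $\delta$ is a non-zero
homogeneous polynomial of degree $n-1$, and it is irreducible if $c\leq n-2$. This gives (a).

(b) Suppose that $\Delta=hk$ with $h$ and $k$ non-constant; both are homogeneous. Since \eqref{affine} has
degree $1$ in $t$, one of the factors, say $k$, satisfies $k(e+te_0)=k(e)$. Comparing the coefficients of $t$
shows that $k$ divides $\delta$. Thus $k$ has degree $n-1$, and $h$ is a linear form. Then $\alpha(\Ker h)$
consists of singular matrices and has codimension at most $n-1$, which contradicts (a).

(c) By \eqref{affine} and homogeneity, $\Delta$ vanishes at $\delta(e)e-\Delta(e)e_0$ for every $e$. Hence
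$\pi\bigl(\delta(e)e-\Delta(e)e_0\bigr)$ is the zero polynomial. Reducing modulo $\Delta$, we see that
$\Delta$ divides $\delta^n\pi$. As $\Delta$ is irreducible and has greater degree than $\delta$, it divides $\pi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rank} for infinite $\K$]
By Lemma \ref{poly}, $\det\circ\,\beta=\lambda\det\circ\,\alpha$ for some $\lambda\neq0$. Let $e_1\in E$ be
non-zero, extend it to a basis $(e_1,\dots,e_m)$, and put $A_i:=\alpha(e_i)$ and $B_i:=\beta(e_i)$. We have
the polynomial identity
\begin{equation}\label{ident}
\det(X_1B_1+\dots+X_mB_m)=\lambda\det(X_1A_1+\dots+X_mA_m).
\end{equation}
Consider four matrices: $A_1$, $B_1$, and the $n^2\times m$ matrices of $\alpha$ and $\beta$. Let $\Lambda$
be the subring of $\K$ generated by their entries, the inverses of their non-zero minors, $\lambda$ and
$\lambda^{-1}$. The quotient of $\Lambda$ by a maximal ideal is a field that is finitely generated as a ring, so
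it is finite. Enlarging it if necessary, we obtain a ring homomorphism $\Lambda\to\F_q$ with $q>2$.

This homomorphism preserves the ranks of the four matrices, because their non-zero minors are units of
$\Lambda$. It also preserves \eqref{ident}, and it does not kill $\lambda$. The resulting maps
$\F_q^m\to\Mat_n(\F_q)$ therefore satisfy the hypotheses of Theorem \ref{pair}, and the finite case gives
$\rk A_1=\rk B_1$.
\end{proof}

\section{Construction of the Frobenius automorphism}\label{extsec}

\subsection{A gluing lemma}

We shall use twice the following elementary fact. If $S$ and $T$ are injective linear maps such that
$Tu\in\K Su$ for all $u$, then $T$ is a scalar multiple of $S$, because every non-zero vector is an
eigenvector of $S^{-1}T$.

\begin{lemma}\label{glue}
Let $F$ and $G$ be non-zero vector spaces, and let $\varphi_1,\varphi_2:F\to\K^n$ and $\psi_1,\psi_2:G\to\K^n$
be injective linear maps. Let $\calD$ be the span of the matrices
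$$\varphi_1(v)\psi_1(u)^T-\varphi_2(v)\psi_2(u)^T\qquad(v\in F,\ u\in G).$$
\begin{enumerate}[(a)]
\item If $\dim\calD<\dim F$, then $\psi_2=\lambda\psi_1$ for some scalar $\lambda\neq0$.
\item If moreover $\dim\calD<\dim G$, then $\varphi_1=\lambda\varphi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For fixed $u\neq0$, the displayed matrix is a linear function of $v$, so it vanishes for some $v\neq0$.
This forces $\psi_2(u)\in\K\psi_1(u)$, and the fact above applies.

(b) The displayed matrix is now $(\varphi_1-\lambda\varphi_2)(v)\,\psi_1(u)^T$. For fixed $v$ it vanishes for
some $u\neq0$, whence $(\varphi_1-\lambda\varphi_2)(v)=0$.
\end{proof}

\subsection{Starting the induction}

We prove Theorem \ref{pair} by induction on $n\geq2$. Put $V:=\im\alpha$ and $W:=\im\beta$. By Proposition
\ref{rank}, $\alpha$ and $\beta$ have the same kernel, and $\beta=f\circ\alpha$ for a rank-preserving linear
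bijection $f:V\to W$. We must extend $f$ to a Frobenius automorphism. In doing so, we are free to compose
$\alpha$ or $\beta$ with a Frobenius automorphism, and in particular to transpose either of them.

We use the notation $c$, $U$, $L_y$, $U_y$ for $V$, and write $L'_z$, $U'_z$ for the corresponding spaces
attached to $W$. A non-zero vector $y$ is called \textbf{good} if $\dim U_y\leq\max(n-3,0)$ and, in the case
$(n,\#\K)=(4,2)$, if moreover $U_y=\{0\}$. For $n\geq3$, this means that the subspaces of $\Mat_{n-1}(\K)$ of
codimension at most $\dim U_y$ are large.

\begin{claim}\label{three}
After transposing $\alpha$ if necessary, there are three pairwise non-collinear good vectors.
\end{claim}

\begin{proof}
If $c=0$, all non-zero vectors are good. Otherwise $n\geq3$, so Lemma \ref{comp}(c) provides three pairwise
non-collinear vectors $y$ with $\dim U_y\leq c-1$. They are good unless $(n,\#\K,c)=(4,2,2)$. That case is
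checked in Section \ref{four}.
\end{proof}

\begin{claim}\label{two}
After transposing $\beta$ if necessary, there are non-collinear good vectors $y_1,y_2$ and non-collinear
vectors $z_1,z_2$ such that $f(L_{y_i})=L'_{z_i}$ and $\dim U'_{z_i}=\dim U_{y_i}$ for $i=1,2$.
\end{claim}

\begin{proof}
For $z\neq0$, say that $\{xz^T : x\in\K^n\}$ is of column type and that $\{zx^T : x\in\K^n\}$ is of row type.
Two distinct such spaces meet in dimension at most $1$. Moreover, every non-zero linear space $\mathcal S$ of
matrices of rank at most $1$ lies in one of them. Indeed, fix a non-zero $R\in\mathcal S$. Each $R'\in\mathcal S$
lies in the space of column type or in the space of row type through $R$, since otherwise $\rk(R+R')=2$; and
$\mathcal S$ is not the union of two proper subspaces.

By \eqref{dimL}, $\dim L_y\geq2$ for all $y\neq0$. So $L_y$ is maximal among the subspaces of $V$ consisting of
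matrices of rank at most $1$. Then $f(L_y)$ is maximal in the same sense in $W$, and hence it is the
intersection of $W$ with a space of column or row type. Two of the three vectors of Claim \ref{three} give the
same type, and we may assume that it is the column type. The vectors $z_1,z_2$ so obtained are non-collinear
because $L_{y_1}\neq L_{y_2}$. The last assertion follows from \eqref{dimL}, applied to $V$ and to $W$.
\end{proof}

We can now settle the case $n=2$, where $V=W=\Mat_2(\K)$. After multiplying $\alpha$ and $\beta$ on the right
by non-singular matrices, we may assume that $(y_1,y_2)$ and $(z_1,z_2)$ both equal the canonical basis. Then
$f$ has the form $[\,a\ \ b\,]\mapsto[\,Sa\ \ Tb\,]$ with $S,T\in\GL_2(\K)$. Taking $b=a$ gives
$Ta\in\K Sa$ for all $a$. Hence $T=\lambda S$ for some $\lambda\neq0$, and
$f(M)=SM\operatorname{diag}(1,\lambda)$.

\subsection{The inductive step}

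Assume that $n\geq3$ and that Theorem \ref{pair} holds for $n-1$. We first describe $f(M)$ on each of the
hyperplanes $z_1^\bot$ and $z_2^\bot$.

\begin{claim}\label{hyp}
Let $(y,z)$ be $(y_1,z_1)$ or $(y_2,z_2)$. There are linear bijections $\varphi:\K^n\to\K^n$ and
$\psi:z^\bot\to y^\bot$ such that
$$v^Tf(M)u=\varphi(v)^TM\psi(u)\qquad\text{for all }M\in V,\ v\in\K^n,\ u\in z^\bot.$$
\end{claim}

\begin{proof}
Let $R=xy^T$ be a non-zero element of $L_y$, and write $f(R)=x'z^T$. The map $f$ sends $M+\K R$ onto
$f(M)+\K f(R)$. So, by Lemma \ref{comp}(a), $M_R$ is non-singular if and only if $f(M)_{f(R)}$ is. By Lemma
\ref{comp}(b) and Claim \ref{two}, the linear maps $M\mapsto M_R$ and $M\mapsto f(M)_{f(R)}$ on $V$ have large
images in $\Mat_{n-1}(\K)$. By induction, they differ by a Frobenius automorphism. In terms of bilinear forms,
one of the following holds for all $M\in V$, $v\in(x')^\bot$ and $u\in z^\bot$:
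\begin{enumerate}[(i)]
\item $v^Tf(M)u=\varphi(v)^TM\psi(u)$, with linear bijections $\varphi:(x')^\bot\to x^\bot$ and $\psi:z^\bot\to y^\bot$;
\item $v^Tf(M)u=\psi(u)^TM\varphi(v)$, with linear bijections $\varphi:(x')^\bot\to y^\bot$ and $\psi:z^\bot\to x^\bot$.
\end{enumerate}
Since $\dim L_y\geq2$, the space $L_y$ has three pairwise non-collinear elements. Two of them, $x_1y^T$ and
$x_2y^T$, fall under the same case, with maps $(\varphi_1,\psi_1)$ and $(\varphi_2,\psi_2)$. The vectors $x'_1$
and $x'_2$ are non-collinear, so $F:=(x'_1)^\bot\cap(x'_2)^\bot$ has dimension $n-2$. On $F\times z^\bot$ we
have two expressions for $v^Tf(M)u$, which we now compare.

In case (ii), the matrices $\psi_1(u)\varphi_1(v)^T-\psi_2(u)\varphi_2(v)^T$, for $v\in F$ and $u\in z^\bot$,
are orthogonal to $V$ and vanish at $y$. They thus lie in $U_y$, whose dimension is at most $n-3$. By Lemma
\ref{glue}, with the roles of the two pairs of maps exchanged, $\psi_1$ and $\psi_2$ are proportional. This is
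impossible, as their images $x_1^\bot$ and $x_2^\bot$ differ.

So we are in case (i), and the matrices $\varphi_1(v)\psi_1(u)^T-\varphi_2(v)\psi_2(u)^T$ lie in $U_y$ for the
same reason. Lemma \ref{glue} gives $\psi_2=\lambda\psi_1$, and $\varphi_1=\lambda\varphi_2$ on $F$. After
replacing $(\varphi_2,\psi_2)$ with $(\lambda\varphi_2,\lambda^{-1}\psi_2)$, we have $\psi_1=\psi_2=:\psi$, and
$\varphi_1,\varphi_2$ have a common linear extension $\varphi$ to $(x'_1)^\bot+(x'_2)^\bot=\K^n$. The image of
$\varphi$ is $x_1^\bot+x_2^\bot=\K^n$, and the required identity holds by linearity in $v$.
\end{proof}

It remains to glue once more. Let $(\varphi_i,\psi_i)$ now denote the maps given by Claim \ref{hyp} for
$(y_i,z_i)$. We apply Lemma \ref{glue} to $F:=\K^n$ and $G:=z_1^\bot\cap z_2^\bot$. The two expressions for
$v^Tf(M)u$ on $F\times G$ show that $\calD\subset U$. As $\dim U<n$, we get $\psi_2=\lambda\psi_1$ on $G$. In
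particular, both $\psi_1$ and $\psi_2$ map $G$ into $y_1^\bot$, so $\calD\subset U_{y_1}$. Hence
$\dim\calD\leq n-3<\dim G$, and $\varphi_1=\lambda\varphi_2$.

After rescaling as before, $\varphi_1=\varphi_2=:\varphi$, and $\psi_1,\psi_2$ have a common linear extension
$\psi$ to $z_1^\bot+z_2^\bot=\K^n$, with image $y_1^\bot+y_2^\bot=\K^n$. Let $P,Q\in\GL_n(\K)$ be the matrices of
$\varphi$ and $\psi$. Then $v^Tf(M)u=(Pv)^TM(Qu)$ for all $u,v\in\K^n$, that is,
$$f(M)=P^TMQ\qquad\text{for all }M\in V.$$

\subsection{Good vectors in the case of $\Mat_4(\F_2)$}\label{four}

We still have to prove Claim \ref{three} when $n=4$, $\K=\F_2$ and $c=2$. Write $U=\{0,C_1,C_2,C_3\}$, with
$C_3=C_1+C_2$. A vector is good exactly when it lies in none of the kernels $\Ker C_i$. We find four such
vectors; over $\F_2$ they are automatically pairwise non-collinear.
\begin{itemize}
\item Suppose that two of the $C_i$, say $C_1$ and $C_2$, have rank $1$. After transposing $\alpha$ if
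necessary, their images are distinct. Then every vector outside the hyperplanes $\Ker C_1$ and $\Ker C_2$ is
good, and there are at least four such vectors.
\item Otherwise two of them, say $C_2$ and $C_3$, have rank at least $2$. Take a hyperplane $H$ containing
$\Ker C_1$. Each of $\Ker C_2$ and $\Ker C_3$ contains at most two of the eight vectors outside $H$, which
leaves at least four good vectors.
\end{itemize}
This completes the proof of Theorems \ref{pair} and \ref{main}.

\section{Weak preservers}\label{weaksec}

To prove Theorem \ref{weak}, it is enough to check that $f$ satisfies the hypothesis of Theorem \ref{main}.

If $\K$ is infinite, the polynomial $\det_{|V}$ vanishes at the zeros of $\det\circ f$. Lemma \ref{poly}(c),
applied to $\alpha=f$, gives $\det_{|V}=\lambda\det\circ f$ for some scalar $\lambda$, and $\lambda\neq0$ by
Lemma \ref{poly}(a). If $\K$ is finite and $f(V)=V$, then $f$ maps the finite set $V\cap\GL_n(\K)$ injectively
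into itself, and hence onto itself. In both cases $f^{-1}(\GL_n(\K))=V\cap\GL_n(\K)$, as required.

\begin{thebibliography}{99}

\bibitem{AM} M.~F. Atiyah, I.~G. Macdonald, \emph{Introduction to Commutative Algebra}, Addison-Wesley, 1969.

\bibitem{AL} M.~D. Atkinson, S. Lloyd, Large spaces of matrices of bounded rank,
\emph{Quart. J. Math. Oxford (2)} \textbf{31} (1980), 253--262.

\bibitem{BG} A. Barra, H. Gluesing-Luerssen, MacWilliams extension theorems and the local-global property for
codes over rings, arXiv:1307.7159.

\bibitem{Botta} P. Botta, Linear maps that preserve singular and nonsingular matrices,
\emph{Linear Algebra Appl.} \textbf{20} (1978), 45--49.

\bibitem{Delsarte} P. Delsarte, Bilinear forms over a finite field, with applications to coding theory,
\emph{J. Combin. Theory Ser. A} \textbf{25} (1978), 226--241.

\bibitem{Dieudonne} J. Dieudonn\'e, Sur une g\'en\'eralisation du groupe orthogonal \`a quatre variables,
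\emph{Arch. Math.} \textbf{1} (1948), 282--287.

\bibitem{GS} E. Gorla, F. Salizzoni, MacWilliams' extension theorem for rank-metric codes, arXiv:2304.13341.

\bibitem{LiHu} Y. Li, S. Hu, Gauss sums over some matrix groups, arXiv:1105.4513, Theorem 2.1.

\bibitem{MM} M. Marcus, B.~N. Moyls, Transformations on tensor product spaces,
\emph{Pacific J. Math.} \textbf{9} (1959), 1215--1221.

\bibitem{dSP} C. de Seguins Pazzis, The linear preservers of non-singularity in a large space of matrices,
\emph{Linear Algebra Appl.} \textbf{436} (2012), 3507--3530; arXiv:1004.2467.

\bibitem{dSPclass} C. de Seguins Pazzis, The classification of large spaces of matrices with bounded rank,
\emph{Israel J. Math.} \textbf{208} (2015), 219--259.

\bibitem{Serre} J.-P. Serre, How to use finite fields for problems concerning infinite fields,
\emph{Contemp. Math.} \textbf{487} (2009), 183--193.

\bibitem{WW} H.~N. Ward, J.~A. Wood, Characters and the equivalence of codes,
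\emph{J. Combin. Theory Ser. A} \textbf{73} (1996), 348--352.

\end{thebibliography}

\end{document}
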